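\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{conventions}{Conventions}

\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Alternating permutations and the Wilf class of 1342}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{Lewis12}, Lewis tabulated the numbers of alternating permutations avoiding each pattern of length 4. The sequences that have been determined come from patterns Wilf-equivalent to 1234. In this paper we give explicit algebraic generating functions, in both even and odd length, for all ten patterns Wilf-equivalent to 1342. Six of these patterns have growth rate $\sqrt{9+6\sqrt3}\approx4.404$, while the other four have growth rate approximately $4.619$. We also count 2413-avoiding permutations by the lengths of their ascending runs, and show that, for all ten patterns, any regular condition on the descent set leads to an algebraic generating function.
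\end{abstract}

\section{Introduction}

Let $S_n$ be the set of permutations $\pi=\pi_1\ldots\pi_n$ of $\{1,\ldots,n\}$. A permutation \emph{avoids} the \emph{pattern} $\tau$ if none of its subsequences has its entries in the same relative order as $\tau$, and $S_n(\tau)$ is the set of such permutations in $S_n$. Two patterns $\sigma$ and $\tau$ are \emph{Wilf-equivalent} when $|S_n(\sigma)|=|S_n(\tau)|$ for every $n$. The patterns of length 4 form three classes, represented by 1234, 1342, and 1324. By a theorem of Stankova~\cite{Stankova}, the second class contains 2413 and 3142 along with the eight symmetries of 1342. B\'ona~\cite{Bona97} found its generating function, which is algebraic and has growth rate 8.

A permutation is \emph{up-down} if $\pi_1<\pi_2>\pi_3<\cdots$, \emph{down-up} if $\pi_1>\pi_2<\pi_3>\cdots$, and \emph{alternating} in either case. We write $A_n(\tau)$ for the set of up-down permutations in $S_n(\tau)$. For example, $361524\in A_6(4213)$. Complementation exchanges the two kinds of alternating permutations, so it is enough to study $A_n(\tau)$.

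Lewis~\cite{Lewis11,Lewis12} enumerated $A_n(1234)$ and $A_n(2143)$ by means of Young tableaux. He also gave data for all patterns of length 4, together with a list of conjectures and open problems. A number of these were settled by B\'ona~\cite{Bona14}, by Xu and Yan~\cite{XuYan}, and by Chen, Chen, and Zhou~\cite{CCZ}. The patterns of length 4 enumerated in these papers all lie in the class of 1234. To our knowledge, no formula was known for any pattern in the class of 1342. For instance, the entry~\cite[A217808]{OEIS} for $|A_{2n}(1342)|$ lists nine terms and no generating function. Thus the alternating analogue of B\'ona's theorem has remained open:

\begin{problem}
Determine $|A_n(\tau)|$ for the ten patterns $\tau$ that are Wilf-equivalent to $1342$.
\end{problem}

The closest earlier result concerns descents. An index $i$ is a \emph{descent} of $\pi$ if $\pi_i>\pi_{i+1}$. Bloom~\cite[Theorem 2.1 and Corollary 2.1]{Bloom} proved that
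\begin{equation}\label{eq:bloom}
\text{the descent set has the same distribution on $S_n(2413)$, $S_n(1423)$, and $S_n(2314)$.}
\end{equation}
Together with symmetry, this reduces Problem 1 to seven sequences, four of even length and three of odd length. In the next section we find the generating functions of all seven. As a corollary, we show that the ten patterns do not even have a common growth rate on alternating permutations. The same methods give two further theorems about more general descent sets.

Our starting point is a known encoding. Albert et al.~\cite{AHPSV} observed that the 4213-avoiding permutations are generated by a machine whose container avoids 213. \'Ulfarsson~\cite{Ulfarsson}, building on a recurrence of Biers-Ariel, uses a form of the same encoding and factors it at first passages, as we do. Our contribution is to read the descents of a permutation and of its inverse from this encoding, and to solve the resulting equations. For the latter we use the method of Bousquet-M\'elou and Jehanne~\cite{BMJ}.

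We need two more definitions. The \emph{ascending runs} of $\pi$ are its maximal increasing factors, and \emph{descending runs} are defined similarly. The \emph{descent word} of $\pi\in S_n$ is the binary word of length $n-1$ that records which indices are descents.

\section{The Generating Functions}

We first state the main theorem and deduce the growth rates from it. Let $Z$ and $\eta$ be the unique series in $1+t\Q[[t]]$ that satisfy
\begin{equation}\label{eq:Zeta}
Z=1+tZ^2(Z+3)\qquad\mbox{and}\qquad(\eta+3)^3(1+t\eta^2)^2=64\eta(1+t\eta^3).
\end{equation}
Set
\begin{equation}\label{eq:FY}
F=\frac{8Z}{(Z+1)(Z+3)},\qquad Y=Z\sqrt{\frac{3-Z}{1+Z}},
\end{equation}
\begin{equation}\label{eq:ce}
c=1-\frac{(\eta-1)(1+t\eta^3)}{4t\eta^3},\qquad
e=\frac{3-\eta}{8}\left(\frac{\eta-1}{t\eta^2}-\eta-3\right),\qquad G=\frac1{1-c}.
\end{equation}
Here $c=t+4t^2+33t^3+\cdots$ and $e=t+6t^2+55t^3+\cdots$. Lastly, let $X$ be the unique series in $1+t\Q[[t]]$ such that
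\begin{equation}\label{eq:X}
tX^2(X+1+e-c)=c(1+X),
\end{equation}
and set $K=2+tX+t(X-1)(1+e)G-tX^2/c$.

\begin{theorem}[Main Theorem]\label{thm:main}
The alternating permutations avoiding a pattern in the Wilf class of $1342$ have the following algebraic generating functions.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\tau&\sum_{n\geq0}|A_{2n}(\tau)|\,t^n&\sum_{n\geq0}|A_{2n+1}(\tau)|\,t^n\\ \hline
2413,\ 1423,\ 2314&F&Y\\
3142,\ 4132,\ 3241&2Y/(1+Y)&Y\\ \hline
1342&G&(1+e)G\\
3124&G&1+(X-1)G\\
2431&K&(1+e)G\\
4213&K&1+(X-1)G
\end{array}
\]
\end{theorem}

For comparison with the appendix of~\cite{Lewis12}, the coefficients of these series begin as follows.
\[
\begin{array}{rl@{\qquad}rl}
F:&1,1,4,28,260&Y:&1,2,12,106,1138\\
2Y/(1+Y):&1,1,5,42,444&(1+e)G:&1,2,12,108,1202\\
G:&1,1,5,42,453&1+(X-1)G:&1,2,16,168,2072\\
K:&1,1,5,42,454&&
\end{array}
\]

\begin{corollary}\label{cor:growth}
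Let $\eta_0\approx1.6921$ be the positive root of $y^4+20y^3-6y^2-36y-27$. Then
\[
\lim_{n\to\infty}|A_n(\tau)|^{1/n}=
\begin{cases}
\sqrt{9+6\sqrt3}\approx4.404&\text{if }\tau\in\{2413,1423,2314,3142,4132,3241\},\\[2pt]
\eta_0^2/\sqrt{2\eta_0-3}\approx4.619&\text{if }\tau\in\{1342,3124,2431,4213\}.
\end{cases}
\]
\end{corollary}

In the proof, $\pi\oplus\sigma$ denotes $\pi$ followed by a copy of $\sigma$ whose entries are increased by the length of $\pi$.

\begin{proof}[Proof of corollary]
By the table and complementation, it suffices to treat the numbers $u_n$ and $d_n$ of up-down and down-up permutations in $S_n(\tau)$, for $\tau=2413$ and $\tau=4213$. For both patterns the avoiders are closed under $\oplus$. Hence $d_{2m+2n}\geq d_{2m}d_{2n}$. Adjoining or deleting an end entry gives
\[
d_{2n}\leq d_{2n+1}\leq(2n+1)d_{2n}\qquad\mbox{and}\qquad d_n\leq u_{n+1}\leq(n+1)d_n.
\]
By Fekete's lemma, $u_n^{1/n}$ and $d_n^{1/n}$ therefore both tend to $\rho^{-1/2}$, where $\rho$ is the radius of convergence of $F$ if $\tau=2413$ and of $G$ if $\tau=4213$.

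Consider $F$ first. From $t=(Z-1)/(Z^2(Z+3))$ we obtain
\[
\frac{dt}{dZ}=\frac{2(3-Z^2)}{Z^3(Z+3)^2}\qquad\mbox{and}\qquad F'(t)=\frac{4Z^3}{(1+Z)^2}.
\]
So $F$ continues analytically along $[0,t_0)$, where $t_0=1/(9+6\sqrt3)$ corresponds to $Z=\sqrt3$. Pringsheim's theorem gives $\rho\geq t_0$. If $\rho>t_0$, then by the chain rule $F'(t(Z))$ would have derivative zero at $Z=\sqrt3$. It does not, so $\rho=t_0$.

Now consider $G$. Write $\xi=t\eta^2$ and
\[
\Lambda(t,\eta)=\log\frac{(\eta+3)^3(1+\xi)^2}{64\eta(1+\xi\eta)}.
\]
The partial derivatives satisfy
\begin{equation}\label{eq:partials}
t\Lambda_t=\frac{\xi(2-\eta+\xi\eta)}{(1+\xi)(1+\xi\eta)},\qquad
\eta\Lambda_\eta=\frac{(1-3\xi)(2\eta-3-\xi\eta^2)}{(\eta+3)(1+\xi)(1+\xi\eta)}.
\end{equation}
For $1\leq\eta<2$, the function $\Lambda$ is nonpositive at $t=0$ and increases to infinity with positive derivative in $t$. Thus $\Lambda=0$ defines an analytic function $t(\eta)$ on $[1,2)$, with $t(1)=0$ and $t'(1)>0$. On this curve $\xi=1/3$ would force $(\eta-3)^2=0$. For $\eta>1$, substituting $\xi=(2\eta-3)/\eta^2$ turns $\Lambda=0$ into
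\[
0=(\eta+3)^5(\eta-1)-192\eta^4=(\eta-3)^2(\eta^4+20\eta^3-6\eta^2-36\eta-27).
\]
As $3/2<\eta_0<2$, it follows that $t'(\eta)>0$ on $[1,\eta_0)$, that $t'(\eta_0)=0$, and that $t(\eta_0)=(2\eta_0-3)/\eta_0^4$. As before, $\rho\geq t(\eta_0)$. From~\eqref{eq:ce} and~\eqref{eq:partials} we compute
\[
1-\frac{tG'(t)}{G(t)}=\frac{2\xi(3-\eta)}{(\eta-1)(1-3\xi)}.
\]
Along the curve, the logarithmic derivative of the right side at $\eta_0$ is
\[
\frac{2(\eta_0^2-3)}{(3-\eta_0)^2(\eta_0-1)}\neq0.
\]
The chain rule again rules out $\rho>t(\eta_0)$.
\end{proof}

On the way to the Main Theorem we will prove two results about other descent sets. The first refines B\'ona's enumeration.

\begin{theorem}\label{thm:runs}
Let $w_1,w_2,\ldots$ be indeterminates and let $V(z)=\sum_{k\geq1}w_kz^k$. Weight a permutation by a factor $w_k$ for each ascending run of length $k$. If $\tau\in\{2413,1423,2314\}$, then the $\tau$-avoiding permutations, including the empty one, have total weight
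\[
\frac{4Z(1+V(Z))}{(1+Z)^2},
\]
where $Z$ is the unique series with constant term $1$ such that $(Z-1)(1+V(Z))=Z(1+Z)V'(Z)$.
\end{theorem}

For example, take $V(z)=tz^k$. The permutations in $S_{kn}(2413)$ with descent set $\{k,2k,\ldots,k(n-1)\}$ are then counted by the coefficient of $t^n$ in
\begin{equation}\label{eq:periodic}
\frac{4kZ}{(1+Z)\big((k-1)Z+k+1\big)},\qquad\mbox{where}\qquad Z=1+tZ^k\big((k-1)Z+k+1\big).
\end{equation}
For $k=2$ these are the series $F$ and $Z$ above.

\begin{theorem}\label{thm:regular}
Let $L$ and $L'$ be regular languages and let $\tau$ be Wilf-equivalent to $1342$. The $\tau$-avoiding permutations with descent word in $L$ have an algebraic generating function. If $\tau\notin\{2413,3142\}$, this remains true when the inverse is also required to have its descent word in $L'$.
\end{theorem}

The proofs proceed as follows. We encode a 4213-avoiding permutation $\pi$ by a sequence of moves on compositions. The moves that produce entries determine the descents of $\pi$, and the moves that consume values determine the descents of $\pi^{-1}$. The descents of $\pi^{-1}$ lead to a scalar equation, which together with~\eqref{eq:bloom} handles six patterns. The descents of $\pi$ lead to an equation for a $2\times2$ matrix, which handles the other four.

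\begin{definitions}
The following \emph{moves} act on a composition $(r,r_2,\ldots)$.
\begin{itemize}
\item The \emph{split} $\mx_i$, for $0\leq i<r$, replaces $r$ by the two parts $i+1,\ r-i$.
\item The move $\my$ replaces $r$ by $r+1$. It sends the empty composition to $(1)$.
\item The move $\ma$ replaces $r$ by $r-1$, and is allowed when $r\geq2$.
\item The move $\md$ deletes the first part, and is allowed when $r=1$.
\item The move $\mb$ changes nothing, and is always allowed.
\end{itemize}
The splits and $\my$ are \emph{pushes}, while $\ma$ and $\md$ are \emph{pops}. An \emph{input} is a push or $\mb$, and an \emph{output} is a pop or $\mb$. A sequence of moves is \emph{admissible} if no push is immediately followed by a pop. A \emph{history} of size $n$ is an admissible sequence with $n$ inputs that starts and ends at the empty composition.
\end{definitions}

\begin{lemma}\label{lem:encoding}
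There is a bijection between $S_n(4213)$ and the histories of size $n$ with the following properties.
\begin{enumerate}
\item[(i)] An index $j$ is a descent of $\pi$ if and only if the $j$th output is $\mb$ or $\md$ and the next output is a pop.
\item[(ii)] An index $j$ is a descent of $\pi^{-1}$ if and only if the $j$th input is a push and the next input is a split or $\mb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write out an arbitrary $\pi\in S_n$ from left to right with the help of a list, which is initially empty and is always kept in the order in which its members occur in $\pi$. Let $m$ be the largest entry written so far, with $m=0$ at the start. If the next entry $\pi_j$ exceeds $m$, push $m+1,\ldots,\pi_j-1$ into the list one at a time, and then write $\pi_j$ by a move $\mb$. Otherwise $\pi_j$ is at the front of the list, and we pop it. No push is immediately followed by a pop.

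Conversely, take any sequence of such operations that handles the values $1,\ldots,n$ in order, pushes at arbitrary places, ends with an empty list, and never pops immediately after a push. Each maximal string of pushes is followed by $\mb$. So the entries written by $\mb$ are exactly the left-to-right maxima of the resulting permutation, and the sequence is the one just described.

After a move $\mb$, the list consists of the entries that are smaller than, and to the right of, the entry just written. Every other list that arises is a subsequence of one of these. Since the first entry of an occurrence of 4213 may be taken to be a left-to-right maximum, $\pi$ avoids 4213 if and only if the list always avoids 213.

Record the lengths $(r,r_2,\ldots)$ of the ascending runs of the list. A new maximum may be inserted without creating 213 precisely when the entries before it increase, that is, when it is placed after $i\leq r$ entries. This acts on the run lengths as $\mx_i$ if $i<r$ and as $\my$ if $i=r$. A pop acts as $\ma$ or $\md$. This gives the bijection.

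For (i), if output $j+1$ is $\mb$, then it writes a left-to-right maximum and $j$ is not a descent. If it is a pop, then it immediately follows output $j$. In this case there is a descent exactly when output $j$ writes a left-to-right maximum or the last entry of a run of the list.

For (ii), note that $j$ is a descent of $\pi^{-1}$ when $j+1$ precedes $j$ in $\pi$. This fails if input $j$ is $\mb$. If input $j$ is a push, then input $j+1$ follows immediately, and $j$ is at the end of the first run of the list. Both $\mb$ and a split then put $j+1$ before $j$, whereas $\my$ puts it after $j$.
\end{proof}

For example, $\pi=361524$ has the history below.
\[
\begin{array}{l|cccccccccc}
\text{move}&\my&\my&\mb&\my&\mx_1&\mb&\ma&\md&\ma&\md\\ \hline
\text{list}&1&12&12&124&1524&1524&524&24&4&\emptyset\\
\text{runs}&(1)&(2)&(2)&(3)&(2,2)&(2,2)&(1,2)&(2)&(1)&\emptyset\\
\text{written}&&&3&&&6&1&5&2&4
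\end{array}
\]
The outputs $\mb\mb\ma\md\ma\md$ give the descents $2,4$ of $\pi$. The inputs $\my\my\mb\my\mx_1\mb$ give the descents $2,4,5$ of $\pi^{-1}=351642$.

\begin{definition}
For $r\geq1$, an \emph{$r$-excursion} is a sequence of moves that starts at $(r)$ and first reaches the empty composition at its last move. The only $0$-excursion is the empty sequence.
\end{definition}

\begin{lemma}\label{lem:decomp}
For $r\geq1$, every $r$-excursion has a unique decomposition of one of these forms:
\begin{itemize}
\item $\mb$ followed by an $r$-excursion;
\item a pop followed by an $(r-1)$-excursion;
\item a push, an $(i+1)$-excursion, and an $(r-i)$-excursion, where $0\leq i\leq r$ and the push is $\mx_i$ for $i<r$ and $\my$ for $i=r$.
\end{itemize}
Every sequence that starts and ends at the empty composition factors uniquely into pieces, each of which is either $\mb$ or $\my$ followed by a $1$-excursion.
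\end{lemma}

\begin{proof}
Classify by the first move. A move involves only the first part, so after $\mx_i$ the part $r-i$ is untouched until it is the only part left. We cut the sequence at the first such moment. For the last claim, cut at every visit to the empty composition.
\end{proof}

These two lemmas already give Theorem~\ref{thm:regular}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Reversal, complementation, and inversion act on the two descent words by reversing them, exchanging their letters, or exchanging the words. These operations preserve regularity. By this and~\eqref{eq:bloom}, we may assume that $\tau=4213$.

By Lemma~\ref{lem:encoding}, a deterministic finite automaton reading the letters $\mx,\my,\ma,\md,\mb$, with subscripts ignored, can check admissibility and membership of the two descent words in $L$ and $L'$. Let $T_\mx,\ldots,T_\mb$ be its transition matrices. Give each push and pop weight $s$ and each $\mb$ weight $s^2$, so that a history of size $n$ has weight $s^{2n}$. Let $E_r$ be the weighted sum of the transition matrices of all $r$-excursions, and let $E=\sum_{r\geq0}E_ru^r$. The entries of $E$ lie in $\Q[u][[s]]$. Writing $\Delta f=(f(u)-f(0))/u$, Lemma~\ref{lem:decomp} gives
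\[
E=I+s\Big(sT_\mb(E-I)+uT_\md+uT_\ma(E-I)+uT_\my\Delta^2E+T_\mx(\Delta E)(E-I)\Big).
\]
We now apply a theorem of Notarantonio and Yurkevich~\cite[Theorem 1]{NY}. It states that a finite system $F_i=f_i(u)+sQ_i$, where $f_i\in\Q[u]$ and $Q_i$ is a polynomial over $\Q$ in $s$, $u$, and finitely many $\Delta^kF_j$ with $k\geq0$, has a unique solution in $\Q[u][[s]]$, and that this solution is algebraic over $\Q(s,u)$. So the entries of $E$ are algebraic, and hence so are those of its coefficient $E_1$. The required series, in the variable $s^2$, is a sum of entries of $(I-s^2T_\mb-sT_\my E_1)^{-1}$.
\end{proof}

From now on all sequences of moves are admissible. We treat the descents of $\pi^{-1}$ first.

\begin{conventions}
Cut the inputs of a sequence between every two consecutive inputs, except when the first is a push and the second is a split or $\mb$. Call the resulting pieces \emph{blocks}, and weight the sequence by a factor $w_k$ for each block of length $k$. No block extends across a pop, so weights multiply when we concatenate excursions.

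Let $B_r$ be the total weight of the $r$-excursions. For $r\geq1$, let $P_r$ be the total weight of the sequences that consist of one fixed push followed by an $r$-excursion. This does not depend on the push chosen. Let $\mathcal F$ be the total weight of all histories.
\end{conventions}

By Lemma~\ref{lem:encoding}(ii), the blocks of a history correspond to the descending runs of $\pi^{-1}$, and so to the ascending runs of its complement. These complements range over the 2314-avoiding permutations. By~\eqref{eq:bloom}, the histories with a given sequence of block lengths are therefore equinumerous with the 2413-avoiding permutations having that sequence of ascending run lengths.

\begin{lemma}\label{lem:scalar}
The series $\zeta(u)=\sum_{r\geq1}B_ru^{r-1}$ satisfies
\begin{equation}\label{eq:scalar}
\mathcal F\,(1-u)(1+u\zeta)=1+V(\zeta).
\end{equation}
Moreover, the histories whose first block has length $k$ have total weight $w_kB_1^k$.
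\end{lemma}

\begin{proof}
Set $P=\sum_{r\geq1}P_ru^{r-1}$, $z=P+u+w_1$, and $g=P_1+w_1$. Lemma~\ref{lem:decomp} gives $\mathcal F=1/(1-g)$ and
\begin{equation}\label{eq:B}
B_r=w_1B_r+B_{r-1}+\sum_{i=0}^rP_{i+1}B_{r-i}\qquad(r\geq1).
\end{equation}
Summing over $r$ yields $u\zeta=z(1+u\zeta)-g$, which we write in the two forms
\begin{equation}\label{eq:zg}
z-g=u\zeta(1-z)\qquad\mbox{and}\qquad(1-z)(1+u\zeta)=1-g.
\end{equation}

Next consider a sequence counted by $P_r$ whose first block has length $k$. After the initial push come either $k-1$ splits and a $\my$ that starts a new block, or, if $k\geq2$, exactly $k-2$ splits and a $\mb$. By Lemma~\ref{lem:decomp}, prefixing a split changes an enumerator $\sum_{r\geq1}f_ru^r$ of continuations from $(r)$ into
\[
\sum_{r\geq1}u^r\sum_{i=0}^{r-1}f_{i+1}B_{r-i}=\zeta\sum_{r\geq1}f_ru^r.
\]
The continuations that begin with $\my$ have enumerator $P-P_1$, and those that follow a $\mb$ have enumerator $u\zeta$. Therefore
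\[
uP=\sum_{k\geq1}w_k\zeta^{k-1}(P-P_1)+\sum_{k\geq2}w_k\zeta^{k-1}u.
\]
Adding $uw_1$ to both sides and using~\eqref{eq:zg}, we obtain
\begin{equation}\label{eq:zu}
z-u=\sum_{k\geq1}w_k\zeta^{k-1}\,\frac{z-g}{u}=\sum_{k\geq1}w_k\zeta^k(1-z).
\end{equation}
Thus $1-u=(1+V(\zeta))(1-z)$, and~\eqref{eq:scalar} follows from~\eqref{eq:zg}.

At $u=0$, the $k$th term of~\eqref{eq:zu} is $w_kB_1^k(1-g)$. It is the weight of the possible first pieces of a history whose first block has length $k$. Multiplying by $\mathcal F$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
We must compute $\mathcal F$. Differentiating~\eqref{eq:scalar} in $u$ gives
\[
\big(\mathcal F\,u(1-u)-V'(\zeta)\big)\zeta'(u)+\mathcal F\,(\zeta-1-2u\zeta)=0.
\]
When all $w_k$ vanish, $\zeta=1/(1-u)$ and $\zeta-1-2u\zeta=-u/(1-u)$. By the formal implicit function theorem, $\zeta-1-2u\zeta$ therefore has a root $u=U$ that is a series in the $w_k$ with no constant term. Put $Z=\zeta(U)$, so that $U=(Z-1)/(2Z)$. Since $\zeta'(U)$ has constant term 1, we have $\mathcal F\,U(1-U)=V'(Z)$. This equation and~\eqref{eq:scalar} become
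\[
\mathcal F\,(Z^2-1)=4Z^2V'(Z)\qquad\mbox{and}\qquad\mathcal F\,(1+Z)^2=4Z(1+V(Z)).
\]
The second is the stated formula, and their quotient is the stated equation for $Z$. That equation determines the coefficients of $Z$ recursively.
\end{proof}

\begin{lemma}\label{lem:2413}
The $2413$-avoiding permutations with ascending run lengths
\[
(2,\ldots,2),\qquad(1,2,\ldots,2),\qquad(2,\ldots,2,1),\qquad(1,2,\ldots,2,1),
\]
weighted by $t$ for each run of length $2$, have generating functions $F$, $Y$, $Y$, and $(Y-1)/(t(Y+1))$, respectively.
\end{lemma}

\begin{proof}
Specialize to $V(z)=tz^2$. Then $\mathcal F=F$ by~\eqref{eq:periodic}, which is the first claim. Setting $u=0$ in~\eqref{eq:scalar} gives $tB_1^2=F-1$. By~\eqref{eq:Zeta} and~\eqref{eq:FY} this equals $tY^2$, so $B_1=Y$. The second claim follows from the last part of Lemma~\ref{lem:scalar} with $k=1$, on dividing by $w_1$ before specializing. The reverse-complement fixes 2413 and reverses the sequence of run lengths, which gives the third claim.

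For the fourth, define $\bar B_r$ and $\bar P_r$ like $B_r$ and $P_r$, except that the last block has length 1 and weight 1. This block must be a single $\mb$. Classifying by the initial moves gives
\[
\bar B_1=1+\bar P_2+P_1\bar B_1+\bar P_1\qquad\mbox{and}\qquad
\bar P_1=t\big(\bar B_1+P_2\bar B_1+\bar P_2\big).
\]
In the first equation the initial move is $\mb$, $\my$, or $\mx_0$. In the second, the push is followed by $\mb$ or by $\mx_0\my$. In both, the split contributes two terms, according to which of the two resulting excursions contains the last block.

We know that $F=1/(1-P_1)$, and~\eqref{eq:B} with $r=1$ gives $1+P_2=Y/F$. The third claim says that $F(1+\bar P_1)=Y$. Eliminating $\bar B_1$ and $\bar P_1$ now yields
\[
\frac YF-1=t\left(\frac{Y^2}F+(1+Y)\bar P_2\right),\qquad\mbox{and so}\qquad t\bar P_2=\frac1F-\frac2{1+Y}.
\]
A history with block lengths $(1,2,\ldots,2,1)$ begins with $\mb$ or with $\my\my$. These cases contribute $Y$ and $P_2Y+\bar P_2$, respectively. Their sum is
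\[
\frac{Y^2}F+\bar P_2=\frac1t\left(1-\frac2{1+Y}\right).\qedhere
\]
\end{proof}

It remains to treat the descents of $\pi$ itself. The positions of an alternating permutation are alternately \emph{valleys} and \emph{peaks}, starting with a valley in the up-down case and with a peak in the down-up case. By Lemma~\ref{lem:encoding}(i), and since the last pop of a history is $\md$, a history encodes an alternating permutation exactly when
\begin{itemize}
\item every valley other than $\pi_1$ is written by a pop, and
\item every peak is written by $\mb$, or by a $\md$ that immediately follows an $\ma$.
\end{itemize}

\begin{conventions}
We now consider only sequences obeying these rules, with weight $t$ for each valley written by a pop. We are in \emph{mode $0$} if the next output must be such a valley, in \emph{mode $1$} if the next output (if any) must be a peak written by $\mb$, and in \emph{mode $2$} if the next output must be the valley $\pi_1$. In mode 0 only a pop is possible. Pushes preserve modes 1 and 2, and $\mb$ lowers the mode by one.

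A nonempty excursion ends with $\md$. It leaves us in mode 0 if this move writes a peak and in mode 1 if it writes a valley. For $r\geq1$, let $\alpha_r$, $\beta_r$, and $\gamma_r$ be the row vectors, indexed by the final modes $0,1$, that count $r$-excursions starting in modes 0, 1, and 2. Put $\alpha_0=(1,0)$ and $\beta_0=(0,1)$, and let $M_r$ be the matrix with rows $\alpha_r$ and $\beta_r$. Write
\[
\beta_1=(e,c)\qquad\mbox{and}\qquad\gamma_1=(\bar e,\bar c).
\]
For the moment $e$ and $c$ are unknown. Lemma~\ref{lem:ce} will show that they are the series in~\eqref{eq:ce}.
\end{conventions}

For $r\geq1$, Lemma~\ref{lem:decomp} gives
\[
\alpha_r=t\beta_{r-1}+\delta_{r,2}\,(t,0),\qquad
\beta_r=\alpha_r+\sum_{i=0}^r\beta_{i+1}M_{r-i},\qquad
\gamma_r=\beta_r+\sum_{i=0}^r\gamma_{i+1}M_{r-i},
\]
where the term with the Kronecker delta counts the excursion $\ma\md$. Let $\alpha=\sum_{r\geq1}\alpha_ru^{r-1}$, define $\beta$ and $\gamma$ in the same way, and let $N$ be the matrix with rows $\alpha$ and $\beta$. At least half of the pops in these excursions write valleys, so all entries lie in $t\Q[u][[t]]$. The recurrences become
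\begin{align}
\alpha&=t(u,1)+tu\beta,\label{eq:alpha}\\
u\beta&=u\alpha+\beta(I+uN)-(e,c),\label{eq:beta}\\
u\gamma&=u\beta+\gamma(I+uN)-(\bar e,\bar c).\label{eq:gamma}
\end{align}

The excursions from mode 1 with a single valley are $\mb\md$ and $\my\mb\ma\md$ for $r=1$, and $\mb\ma\md$ for $r=2$. Hence $e$ and $c$ are both $t+O(t^2)$, and
\[
N=t\begin{pmatrix}u&1\\1+u&1\end{pmatrix}+O(t^2).
\]
At $u=1$ the displayed matrix has the simple eigenvalues $1\pm\sqrt2$. So $N$ has eigenvalues $t\ell_\pm(u)$, where $\ell_\pm\in\R[[t,u-1]]$ has constant term $1\pm\sqrt2$.

\begin{lemma}\label{lem:double}
Every eigenvalue $\lambda$ of $N$ is a root of
\[
\Psi(u,\lambda)=t\lambda u^2+(\lambda^3-\lambda^2-te\lambda+tc)u+\lambda^2-c\lambda-te.
\]
The discriminant $D(\lambda)$ of $\Psi$ with respect to $u$ has two multiple roots $\lambda_\pm=(1\pm\sqrt2)t+O(t^2)$.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:alpha} and~\eqref{eq:beta} on the right by an eigenvector $(v_0,v_1)^T$ of $N$. We obtain
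\begin{equation}\label{eq:eigen}
(\lambda-tu)v_0=t(1+u\lambda)v_1\qquad\mbox{and}\qquad
(u\lambda-e)v_0+\big(\lambda(1+u\lambda)-u\lambda-c\big)v_1=0.
\end{equation}
The determinant of this system is $(1+u\lambda)(\lambda^2-te)-(\lambda-tu)(u\lambda+c)=\Psi$, which proves the first claim.

Modulo $t$ we have $\Psi(u,t\ell)/t^2\equiv(1-u)\big(\ell^2-(1+u)\ell-1\big)$. Thus
\[
\Psi_\lambda(u,t\ell_\pm(u))/t\equiv(1-u)(2\ell_\pm(u)-1-u),
\]
which has a simple zero at $u=1$. So $\Psi_\lambda(u,t\ell_\pm(u))$ vanishes at some $U_\pm\in1+t\R[[t]]$. Let $\lambda_\pm=t\ell_\pm(U_\pm)$. Differentiating $\Psi(u,t\ell_\pm(u))=0$ shows that $\Psi_u$ also vanishes at $(U_\pm,\lambda_\pm)$. Since $D=\Psi_u^2-4t\lambda\Psi$, both $D$ and $D'$ vanish at $\lambda_\pm$.
\end{proof}

\begin{lemma}\label{lem:ce}
The series $c$ and $e$ are given by~\eqref{eq:ce}.
\end{lemma}

\begin{proof}
Completing the square gives
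\[
D(\lambda)=\big(\lambda^3-\lambda^2-te\lambda-t(2-c)\big)^2-4t(1-c)(\lambda^2+t).
\]
Let $s=\sqrt t$ and $\kappa=\sqrt{1-c}=1+O(t)$. For a new variable $q$, put $S=(q-q^{-1})/2$ and $C=(q+q^{-1})/2$. As $C^2=S^2+1$, we have
\[
D(sS)=t^2\big(sS(S^2-e)-(C-\kappa)^2\big)\big(sS(S^2-e)-(C+\kappa)^2\big).
\]
The roots $\lambda_\pm$ correspond to the distinct values $q_\pm=1+(1\pm\sqrt2)s+O(s^2)$. At these values the last factor has constant term $-4$, so they are multiple roots of the preceding factor. Multiplying that factor by $8q^3/s$, we conclude that
\begin{multline*}
q^6-\frac2sq^5+\Big(\frac{8\kappa}s-3-4e\Big)q^4-\frac{4+8\kappa^2}sq^3+\Big(\frac{8\kappa}s+3+4e\Big)q^2-\frac2sq-1\\
=(q^2-mq+p)^2(q^2-hq-p^{-2})
\end{multline*}
for some $h$, where $m=q_++q_-$ and $p=q_+q_-=1+2s+O(s^2)$. Comparing coefficients gives
\begin{align}
2/s&=h+2m=hp^2-2m/p,\label{eq:c1}\\
8\kappa/s-3-4e&=m^2+2p+2mh-p^{-2},\label{eq:c2}\\
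8\kappa/s+3+4e&=p^2+2mph-(m^2+2p)p^{-2},\label{eq:c3}\\
(4+8\kappa^2)/s&=2mp-2mp^{-2}+h(m^2+2p).\label{eq:c4}
\end{align}
Set $\eta=p-1+p^{-1}$ and $\mu=m^2/p$, so that $\eta-1=(p-1)^2/p\neq0$ and $\eta+3=(p+1)^2/p$. From~\eqref{eq:c1} we get
\[
h=\frac{2m}{p(p-1)},\qquad sm=\frac{p-1}\eta,\qquad\mu=\frac{\eta-1}{t\eta^2}.
\]
Equation~\eqref{eq:c4} now reads $4+8\kappa^2=2(\eta^2+\eta+\mu)/\eta$, that is,
\begin{equation}\label{eq:kappa}
4\kappa^2=\frac{(\eta-1)(1+t\eta^3)}{t\eta^3}.
\end{equation}
Subtracting~\eqref{eq:c2} from~\eqref{eq:c3} gives $6+8e=\eta^2-3+\mu(3-\eta)$. These are the formulas for $c$ and $e$ in~\eqref{eq:ce}, so it remains to identify $\eta$. Adding~\eqref{eq:c2} and~\eqref{eq:c3}, and then squaring, gives
\[
\frac{16\kappa}s=\frac{(p+1)^3\big((p-1)^2+m^2\big)}{p^2(p-1)}\qquad\mbox{and}\qquad
256\kappa^2=\frac{(\eta+3)^3(\eta-1)(1+t\eta^2)^2}{t\eta^4}.
\]
Comparison with~\eqref{eq:kappa} shows that $\eta$ satisfies~\eqref{eq:Zeta}. At $t=0$ that equation has $\eta=1$ as a simple root, so it has only one solution in $\R[[s]]$ with constant term 1.
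\end{proof}

\begin{lemma}\label{lem:gamma}
With $X$ as in~\eqref{eq:X}, we have $\bar c=X-1-c$ and $\bar e=X-1-e+1/t-X^2/c$.
\end{lemma}

\begin{proof}
The equations $u=1+ut\ell_\pm(u)$ have the distinct solutions $u_\pm=1+(1\pm\sqrt2)t+O(t^2)$. At $u=u_\pm$, the matrix $N$ thus has the eigenvalue $\lambda=1-1/u$. The equation $\Psi(u,\lambda)=0$ then reduces to
\begin{equation}\label{eq:cubic}
tu^3-t(1+e-c)u^2-cu+c=0.
\end{equation}
Divided by $t$, this cubic is $(u-1)^2(u+1)$ modulo $t$. By~\eqref{eq:X}, its third root is $-X$. Hence
\begin{equation}\label{eq:vieta}
\frac1{u_+}+\frac1{u_-}=1+\frac1X\qquad\mbox{and}\qquad u_+u_-=\frac c{tX}.
\end{equation}
By~\eqref{eq:eigen}, the corresponding eigenvector may be taken to be $(tu^2,\ u-1-tu^2)^T$. When we multiply~\eqref{eq:gamma} by it, the terms involving $\gamma$ cancel, leaving
\[
\bar e\,tu^2+(\bar c+1-u)(u-1-tu^2)=0.
\]
Subtracting~\eqref{eq:cubic} shows that $u_\pm$ are the roots of
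\[
\big(1-t(\bar e-\bar c+e-c)\big)u^2-(\bar c+c+2)u+(\bar c+c+1).
\]
Comparing with~\eqref{eq:vieta} gives $\bar c+c+1=X$ and $1-t(\bar e-\bar c+e-c)=tX^2/c$, as required.
\end{proof}

We can now assemble the table.

\begin{proof}[Proof of Main Theorem]
We consider its upper and lower parts separately.

\bigskip
{\tt Case 1:} $\tau\in\{2413,1423,2314,3142,4132,3241\}$
\bigskip

An up-down permutation has ascending run lengths $(2,\ldots,2)$ or $(2,\ldots,2,1)$. So the first row follows from Lemma~\ref{lem:2413} and~\eqref{eq:bloom}. By complementation, the second row counts the down-up permutations avoiding a pattern of the first row. These have run lengths $(1,2,\ldots,2)$ in odd length and $(1,2,\ldots,2,1)$ in positive even length. Lemma~\ref{lem:2413} gives $Y$ in odd length. In even length, including the empty permutation, it gives
\[
1+\frac{Y-1}{Y+1}=\frac{2Y}{1+Y}.
\]

\bigskip
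{\tt Case 2:} $\tau\in\{1342,3124,2431,4213\}$
\bigskip

Suppose the composition is empty. In mode 0 no further move is possible. In mode 1 we may stop, pass to mode 0 by $\mb$, or use $\my$ followed by a 1-excursion. The last option leads to mode 0 with weight $e$ and to mode 1 with weight $c$.

The history of a down-up permutation starts in mode 1, and it ends in mode 1 or mode 0 according as its size is even or odd. The down-up 4213-avoiding permutations therefore have generating functions $1/(1-c)=G$ in even length and $(1+e)G$ in odd length. Complementation and Lemma~\ref{lem:ce} give the row for 1342.

The history of a nonempty up-down permutation starts in mode 2, and it ends in mode 1 exactly when its size is odd. Its first piece leads to mode 1 with weight $1+\bar c$ and to mode 0 with weight $\bar e$. The valley $\pi_1$ carries no weight, so Lemma~\ref{lem:gamma} gives
\begin{align*}
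\sum_{n\geq0}|A_{2n+1}(4213)|\,t^n&=(1+\bar c)G=1+(X-1)G,\\
\sum_{n\geq0}|A_{2n}(4213)|\,t^n&=1+t\big((1+\bar c)(1+e)G+\bar e\big)=K.
\end{align*}

Finally, the reverse-complement preserves up-down permutations of even length, and it sends 1342 to 3124 and 4213 to 2431. Reversal preserves up-down permutations of odd length, and it sends 1342 to 2431 and 4213 to 3124. This gives the two remaining rows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPSV}
{\sc M.~H. Albert, C.~Homberger, J.~Pantone, N.~Shar, and V.~Vatter}, {\em Generating permutations with restricted containers}, J. Combin. Theory Ser. A, 157 (2018), pp.~205--232.

\bibitem{Bloom}
{\sc J.~Bloom}, {\em A refinement of Wilf-equivalence for patterns of length 4}, J. Combin. Theory Ser. A, 124 (2014), pp.~166--177.

\bibitem{Bona97}
{\sc M.~B\'ona}, {\em Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps}, J. Combin. Theory Ser. A, 80 (1997), pp.~257--272.

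\bibitem{Bona14}
{\sc M.~B\'ona}, {\em On a family of conjectures of Joel Lewis on alternating permutations}, arXiv:1205.1778.

\bibitem{BMJ}
{\sc M.~Bousquet-M\'elou and A.~Jehanne}, {\em Polynomial equations with one catalytic variable, algebraic series and map enumeration}, J. Combin. Theory Ser. B, 96 (2006), pp.~623--672.

\bibitem{CCZ}
{\sc J.~N. Chen, W.~Y.~C. Chen, and R.~D.~P. Zhou}, {\em On pattern avoiding alternating permutations}, arXiv:1212.2697.

\bibitem{Lewis11}
{\sc J.~B. Lewis}, {\em Pattern avoidance for alternating permutations and Young tableaux}, J. Combin. Theory Ser. A, 118 (2011), pp.~1436--1450.

\bibitem{Lewis12}
{\sc J.~B. Lewis}, {\em Generating trees and pattern avoidance in alternating permutations}, Electron. J. Combin., 19(1) (2012), Paper 21.

\bibitem{NY}
{\sc H.~Notarantonio and S.~Yurkevich}, {\em Effective algebraicity for solutions of systems of functional equations with one catalytic variable}, FPSAC 2023, arXiv:2211.07298. See also arXiv:2310.12812.

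\bibitem{OEIS}
{\sc OEIS Foundation Inc.}, {\em The On-Line Encyclopedia of Integer Sequences}, {\tt https://oeis.org}.

\bibitem{Stankova}
{\sc Z.~E. Stankova}, {\em Forbidden subsequences}, Discrete Math., 132 (1994), pp.~291--316.

\bibitem{Ulfarsson}
{\sc H.~A.~S. \'Ulfarsson}, {\em Protected tails and polynomial-time enumeration of permutations avoiding a direct sum of an increasing pattern and 231}, arXiv:2609.15642.

\bibitem{XuYan}
{\sc Y.~Xu and S.~H.~F. Yan}, {\em Alternating permutations with restrictions and standard Young tableaux}, Electron. J. Combin., 19(2) (2012), Paper 49.

\end{thebibliography}

\end{document}
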